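\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\calC{\mathcal{C}}
\def\calM{\mathcal{M}}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newtheorem{innerrestated}{Theorem}
\newenvironment{restated}[1]
  {\renewcommand\theinnerrestated{#1}\innerrestated}
  {\endinnerrestated}

\title{Optimal Cobordisms from Integral Curves to Rhombi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A closed polygonal curve in space is integral if its edges have unit length. Two systems of such curves are cobordant if together they bound a surface made of unit equilateral triangles. Glazyrin and Pak conjectured that each integral curve is cobordant to one unit rhombus. Miranda disproved this for orientable surfaces, and showed that $n^2+2n-12$ rhombi suffice for a curve of length $n$. We prove that the optimal number is $n-3$. Every curve of length $n$ is orientably cobordant to $n-3$ unit rhombi, and almost every curve needs that many even if non-orientable surfaces are allowed. In particular, the conjecture is false in its original form. We also give a counterexample with rational vertices.
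\end{abstract}

\maketitle

\section{Introduction}

Write $\E$ for Euclidean $3$-space. An \textit{integral curve} of length $n\ge 3$ is a closed polygonal curve in $\E$ with $n$ edges, each of length $1$. Its vertices may repeat. A \textit{unit rhombus} is an integral curve of length $4$, planar or not. A \textit{dome} over a finite union of integral curves is a compact connected triangulated surface, together with a map to $\E$ that sends each face affinely onto a unit equilateral triangle and sends the boundary circles, edge by edge, onto the given curves. The map is not required to be an embedding or an immersion. Two unions of integral curves are \textit{cobordant} if together they have a dome, and \textit{orientably cobordant} if they have an orientable one.

Kenyon \cite{Ken} asked whether each integral curve has a dome. Glazyrin and Pak \cite{GP} answered in the negative, by showing that a unit rhombus with algebraically independent diagonals has none. Anan'in and Korshunov \cite{AK} then used symplectic geometry to show that almost no integral curve of length $n\ge4$ has an orientable dome. Glazyrin and Pak also proposed that the general problem reduces to the case of a rhombus.

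\begin{conjecture}[{\cite[Conj.~5.14]{GP}}]\label{conj}
Each integral curve is cobordant to a single unit rhombus.
\end{conjecture}

Miranda \cite{Mir} proved that some curve of length $5$ is not \textit{orientably} cobordant to a unit rhombus, and that every curve of length $n\ge5$ is orientably cobordant to at most $n^2+2n-12$ unit rhombi. That paper leaves the non-orientable case of Conjecture \ref{conj} open. It conjectures that the number of rhombi needed grows linearly in $n$, and reports a suggestion of Pak for obtaining a linear upper bound from generic curves \cite[\S\S 5.2, 5.3]{Mir}. We determine this number exactly, with and without orientability.

\begin{theorem}\label{thm:lower}
Let $n\ge4$. Almost every integral curve of length $n$ is not cobordant, orientably or otherwise, to a union of fewer than $n-3$ unit rhombi.
\end{theorem}

Thus almost every curve of length $n\geq 5$ is a counterexample to Conjecture \ref{conj}. As in \cite{Mir}, the proof counts dimensions. The key fact is that the boundary of a triangulated surface with fixed edge lengths moves in at most half of the dimensions available to it. For orientable surfaces this holds because the boundary map is isotropic \cite{AK,Mir}, but isotropy fails for non-orientable surfaces \cite[Remark~4.4]{AK}. We show that the dimension bound holds nevertheless. We prove it for one quadrilateral by coloring edges with a non-archimedean absolute value, and pass to the general case with Rado's theorem on independent transversals.

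The lower bound is matched by a construction that works for all curves.

\begin{theorem}\label{thm:upper}
Let $n\ge4$. Every integral curve of length $n$ is orientably cobordant to a union of $n-3$ unit rhombi.
\end{theorem}

The proof uses the \textit{flips} of \cite[\S 2]{GP}, in line with Pak's suggestion. A flip moves one vertex across a rhombus that has a dome, so it costs nothing. We show that flips bring every curve, generic or not, to a position where one triangle and one rhombus shorten it by one edge.

The curves found in the proof of Theorem \ref{thm:lower} have transcendental distances between their vertices. With a $p$-adic absolute value, the same coloring gives rational examples.

\begin{theorem}\label{thm:rational}
\textup{(a)} If a nondegenerate planar unit rhombus has a dome, then its diagonals are algebraic integers. For example, the one with diagonals $6/5$ and $8/5$ has no dome.

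\textup{(b)} For every even $n\ge6$ there is a simple planar integral curve of length $n$ with rational vertices that is not cobordant to fewer than $(n-2)/4$ unit rhombi. In particular, the octagon with vertices
\[
\tfrac15(0,0),\ \tfrac15(3,4),\ \tfrac15(6,8),\ \tfrac15(9,4),\ \tfrac15(12,0),\ \tfrac15(9,-4),\ \tfrac15(6,0),\ \tfrac15(3,-4)
\]
is a counterexample to Conjecture \ref{conj}.
\end{theorem}

Note that the diagonals of a planar rhombus satisfy $a^2+b^2=4$, so the algebraic independence criterion of \cite{GP} does not apply to it.

\subsection*{Outline of the paper}
Section 2 contains the proof of Theorem \ref{thm:upper} and is elementary. Section 3 introduces the coloring and proves the dimension bound. In Section 4 we deduce Theorems \ref{thm:lower} and \ref{thm:rational}. Section 5 collects some remarks and open questions.

\subsection*{Notation}
We write $|pq|$ for the distance between $p,q\in\E$, and $S(p)$ for the unit sphere centered at $p$. A \textit{chain} is an element of the abelian group generated by the oriented segments $[p,q]$, subject to $[q,p]=-[p,q]$ and $[p,p]=0$. The closed polygon with vertices $v_1,\dots,v_n$ is written $[v_1\dots v_n]$, with indices taken modulo $n$, and is identified with the chain $\sum_i[v_i,v_{i+1}]$. The set of integral curves of length $n$ is $\calM_n$.

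\section{Every integral curve is cobordant to $n-3$ unit rhombi}

For chains $c$ and $c'$, write $c\sim c'$ if $c-c'$ is a sum of oriented unit triangles. This equivalence relation is compatible with addition and with isometries. Our first lemma lets us work with chains instead of surfaces.

\begin{lemma}\label{lem:surface}
If $\gamma_1,\dots,\gamma_m$ are integral curves with $\gamma_1+\dots+\gamma_m\sim0$, then $\gamma_1\cup\dots\cup\gamma_m$ has an orientable dome.
\end{lemma}

\begin{proof}
A unit chord of $S(p)$ subtends $60^\circ$, so two unit steps on $S(p)$ can reach any point at angular distance at most $120^\circ$. Hence:
\begin{itemize}
\item[$(*)$] any two points of $S(p)$ are joined by a path of exactly four unit edges with all vertices on $S(p)$.
\end{itemize}
So two unit segments with a common endpoint are linked by a sequence of unit triangles in which consecutive triangles share an edge. The same then holds for any two unit segments, since any two points of $\E$ are joined by a path of unit edges.

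Write $\sum_i\gamma_i+\sum_j\Delta_j=0$ with oriented unit triangles $\Delta_j$. After adding pairs $\Delta,-\Delta$ to this list of curves, we may assume that any two curves of the list are linked by a sequence in which consecutive curves share an edge. Take an oriented polygonal disk for each curve of the list, and label its corners by the vertices of the curve. Every segment is traversed equally often in the two directions. So the sides of the disks can be glued in pairs, respecting labels, to form a closed oriented surface $\Sigma$. Choose the pairing so that $\Sigma$ has as few components as possible. If it had more than one, then two components would contain edges lying over the same segment. These edges are not loops, since their ends have different labels. Cutting along both and regluing crosswise would replace the two components by their connected sum. Hence $\Sigma$ is connected.

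It remains to make the surface simplicial and to separate the disks of the $\gamma_i$. Inside each disk draw a smaller copy of it, with the same labels. For each side $s$ of the disk, put a new vertex $w_s$ between $s$ and the copy of $s$, and join it to the ends of both. Label $w_s$ by a point at unit distance from both ends of $s$, using the same point for two sides that are glued together. Now erase the original edges of $\Sigma$. The faces that result are the small copies, a unit triangle on each side of each small copy, a quadrilateral at each corner of each original disk, and a quadrilateral around each erased edge.

In each of these quadrilaterals, two opposite vertices $x,x'$ have the same label $p$, and the other two vertices have labels on $S(p)$. Join the latter two by a path as in $(*)$, and join the three new vertices of the path to both $x$ and $x'$. This divides the quadrilateral into eight unit triangles. The resulting graph has no loops or multiple edges, and the small copies are pairwise disjoint. Removing the interiors of the small copies of $\gamma_1,\dots,\gamma_m$ leaves the required dome.
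\end{proof}

Next we show that flips are always plentiful. For transcendental $|pq|$ this is \cite[Lemma~2.1]{GP}, which uses part of a bipyramid with six triangles. We use the same construction and let the number of triangles grow.

\begin{lemma}\label{lem:flip}
Let $0<|pq|<2$ and $v\in S(p)\cap S(q)$. The points $v'$ with $[p\,v\,q\,v']\sim0$ are dense in the circle $S(p)\cap S(q)$.
\end{lemma}

\begin{proof}
Let $R_\theta$ be the rotation by $\theta$ about the line through $p$ and $q$, and let $\Theta$ be the set of $\theta$ with $[p\,v\,q\,R_\theta v]\sim0$. By symmetry, $\Theta$ does not depend on $v$. The identity $[p\,v\,q\,v'']=[p\,v\,q\,v']+[p\,v'\,q\,v'']$ shows that $\Theta$ is a subgroup of $\R/2\pi\Z$. So it suffices to find suitable points $v'\ne v$ arbitrarily close to $v$.

Put $a=|pq|$ and let $0<\varepsilon<\min(\sqrt3,\sqrt{4-a^2})$. Take points $y,y'$ at distance $b\in(0,\varepsilon)$. The circle $S(y)\cap S(y')$ has radius $r=\sqrt{1-b^2/4}>\max(1/2,a/2)$. A unit chord of it subtends the angle $2\beta$, where $\sin\beta=1/(2r)$. Let $x_0,\dots,x_N$ be obtained by taking $N$ unit steps around this circle in one direction. Then
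\[
[x_0\,y\,x_N\,y']=\sum_{j=1}^N\bigl([x_{j-1}\,y\,x_j]+[x_j\,y'\,x_{j-1}]\bigr)\sim0,
\qquad |x_0x_N|=2r\,|\sin N\beta|.
\]
As $b$ runs over $(0,\varepsilon)$, the angle $\beta$ runs over a nondegenerate interval. For large $N$, the function $|\sin N\beta|$ takes both values $0$ and $1$ there. Since $2r>a$, some $b\in(0,\varepsilon)$ gives $|x_0x_N|=a$. An isometry taking $x_0,y,x_N$ to $p,v,q$ then takes $y'$ to a point $v'$ with $[p\,v\,q\,v']\sim0$ and $|vv'|=b$.
\end{proof}

The \textit{edge sequence} of $[v_1\dots v_n]$ is $\mathbf u=(u_1,\dots,u_n)$, where $u_i=v_{i+1}-v_i$. Fix $\gamma\in\calM_n$, and let $\calC\subset S(0)^n$ be the closure of the set of edge sequences of all $\eta\in\calM_n$ with $\eta\sim\gamma$. The entries of each $\mathbf u\in\calC$ sum to zero.

\begin{lemma}\label{lem:swap}
Let $\mathbf u\in\calC$ and $1\le i<n$. There is a continuous path in $\calC$ that starts at $\mathbf u$, changes only the entries $u_i$ and $u_{i+1}$, and ends with these two entries exchanged. In particular, $\calC$ is invariant under all permutations of the entries.
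\end{lemma}

\begin{proof}
Call a unit vector $\ell$ an \textit{axis} for $\mathbf u$ if $u_i+u_{i+1}\in\R\ell$ and $\ell\perp u_i-u_{i+1}$. An axis exists because $u_i+u_{i+1}\perp u_i-u_{i+1}$. Let $\mathbf u^\theta$ be obtained from $\mathbf u$ by rotating $u_i$ and $u_{i+1}$ about $\ell$ by the angle $\theta$. The rotation by $\pi$ exchanges them. So it suffices to find an axis such that $\mathbf u^\theta\in\calC$ for all $\theta$.

First let $\mathbf u$ be the edge sequence of a curve $\eta=[v_1\dots v_n]\sim\gamma$, and take any axis. Then $\mathbf u^\theta$ is the edge sequence of a curve $\eta^\theta$ in which $v_{i+1}$ is replaced by a point $v'$, and $\eta-\eta^\theta=[v_i\,v_{i+1}\,v_{i+2}\,v']$. If $|v_iv_{i+2}|$ is $0$ or $2$, this chain is zero. Otherwise $\eta^\theta\sim\eta$ for a dense set of $\theta$, by Lemma \ref{lem:flip}. In both cases $\mathbf u^\theta\in\calC$ for all $\theta$.

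A general $\mathbf u\in\calC$ is a limit of such edge sequences. Pass to a subsequence along which their axes converge. The limit is an axis for $\mathbf u$, and it has the required property because $\calC$ is closed.
\end{proof}

\begin{lemma}\label{lem:position}
Let $n\ge4$. For every $\gamma\in\calM_n$ there is a curve $\eta=[v_1\dots v_n]\in\calM_n$ with $\eta\sim\gamma$ such that the triangle $v_1v_2v_4$ is nondegenerate and has circumradius less than $1$.
\end{lemma}

\begin{proof}
Up to translation, the triangle has vertices $0$, $u_1$ and $s=u_1+u_2+u_3$. The condition on it is open, so it is enough to find a point of $\calC$ that satisfies it.

Take any $\mathbf u\in\calC$. Since $\sum u_i=0$, the mean of $\langle u_i,u_j\rangle$ over $i\ne j$ is negative. Hence some three entries have a sum of length less than $\sqrt3$, and by Lemma \ref{lem:swap} we may assume that they are $u_1,u_2,u_3$. Suppose that $s=0$. Replacing $u_j$ by $u_4$, for $j=1,2,3$, gives a triple with sum $u_4-u_j$. The three numbers $|u_4-u_j|^2$ add up to $6$. If one of them is $0$, the other two equal $3$. Otherwise the smallest lies in $(0,2]$. So after a further permutation we may assume that $b=|s|$ satisfies $0<b\le\sqrt3$.

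The numbers $x_j=\langle u_j,s\rangle/b$, for $j=1,2,3$, have mean $b/3$. Permute the first three entries so that $x_1\le b/3\le x_2$. Along the path of Lemma \ref{lem:swap} that exchanges $u_1$ and $u_2$, the vector $s$ stays constant. Hence $x_1=b/3$ at some point of this path. At that point, the angle of the triangle at $0$ has cosine $b/3\in(0,1)$, and the opposite side has squared length $1+b^2/3$. The triangle is therefore nondegenerate, and by the law of sines its squared circumradius is
\[
\frac{1+b^2/3}{4(1-b^2/9)}\le\frac34. \qedhere
\]
\end{proof}

We finish with a cone point, a device used for pentagons in \cite{GP} and \cite{Mir}.

\begin{restated}{\ref{thm:upper}}
For $n\ge4$, every $\gamma\in\calM_n$ is orientably cobordant to a union of $n-3$ unit rhombi.
\end{restated}

\begin{proof}
We show by induction on $n\ge3$ that $\gamma\sim\rho_1+\dots+\rho_{n-3}$ for some unit rhombi $\rho_j$. For $n=3$ the curve is a unit triangle, so $\gamma\sim0$. For $n\ge4$, take $\eta$ as in Lemma \ref{lem:position}. There is a point $z$ at unit distance from $v_1$, $v_2$ and $v_4$, and
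\[
\gamma\sim\eta=[v_1\,v_2\,z]+[z\,v_2\,v_3\,v_4]+[v_1\,z\,v_4\dots v_n].
\]
The three terms are a unit triangle, a unit rhombus and an integral curve of length $n-1$. This completes the induction. Now apply Lemma \ref{lem:surface} to $\gamma$ and the rhombi $\rho_j$ with their orientations reversed.
\end{proof}

\section{Colorings and Flexes of Polygons}

From now on chains are taken modulo $2$, so orientations play no role. Let $K$ be a subfield of $\R$. Call a chain \textit{$K$-null} if it is a sum of triangles, possibly degenerate, whose side lengths are algebraic over $K$. If a union of integral curves has a dome, then the sum of the curves equals the sum of the faces of the dome, and so it is $\Q$-null.

Valuations have long been used to study flexible polyhedra, see \cite{CSW,GG,GP}, and colorings by valuations go back to Monsky \cite{Mon}. The closest precedent for our argument is the work of Gallet, Grasegger, Legersk\'y and Schicho \cite{GGLS}. They color the vertices of a closed flexible polyhedron according to a limit at infinity of the flex, and obtain a cycle whose signed edge lengths sum to zero. We color edges instead, and obtain an invariant of chains.

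Let $\|\cdot\|$ be a real-valued non-archimedean absolute value on $\C$. We use two standard facts, see e.g.\ \cite[Ch.~XII]{Lan}. Such an absolute value on a subfield of $\C$ extends to $\C$. If it is trivial on a subfield, then it is trivial on the algebraic closure of that subfield.

Choose Cartesian coordinates $(x,y,h)$ on $\E$, and put $e=x+iy$ and $f=x-iy$. For vectors $w,w'$ with coordinates $(e,f,h)$ and $(e',f',h')$ we have
\[
|w|^2=h^2+ef,\qquad 2\langle w,w'\rangle=2hh'+ef'+e'f.
\]
Fix a real number $t>0$, and set $\mu(w)=t\|e\|$ and $\nu(w)=t^{-1}\|f\|$. We call $w$
\begin{itemize}
\item \textit{red} if $\mu(w)>\max(1,\nu(w))$,
\item \textit{blue} if $\nu(w)>\max(1,\mu(w))$,
\item \textit{white} if $\mu(w)<1$ and $\nu(w)<1$.
\end{itemize}
A segment $[p,q]$ gets the color of $q-p$, which is also the color of $p-q$. A given vector fails to have a color for at most three values of $t$. We call $t$ \textit{admissible} for a finite set of triangles if all of their sides have a color.

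\begin{lemma}\label{lem:redblue}
A triangle whose side lengths $\lambda$ all satisfy $\|\lambda\|\le1$ does not have both a red side and a blue side.
\end{lemma}

\begin{proof}
Suppose that $w$ is a red side and $w'$ is a blue side, and write $\mu,\nu,\mu',\nu'$ for their values. Then $\|h\|^2\le\max(1,\mu\nu)<\mu^2$, and in the same way $\|h'\|<\nu'$. Therefore
\[
\|2hh'\|<\mu\nu',\qquad \|e'f\|=\mu'\nu<\mu\nu',\qquad \|ef'\|=\mu\nu'.
\]
It follows that $\|2\langle w,w'\rangle\|=\mu\nu'>1$. But by the law of cosines, $2\langle w,w'\rangle$ is a signed sum of the three squared side lengths, so $\|2\langle w,w'\rangle\|\le1$.
\end{proof}

Let $\Lambda$ be an additive subgroup of $\E$, and write $\overline p$ for the class of $p$ in $\E/\Lambda$. Define a linear map $\partial_\Lambda$ from chains to formal sums modulo $2$ of elements of $\E/\Lambda$ by
\[
\partial_\Lambda[p,q]=
\begin{cases}
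\overline p+\overline q&\text{if $[p,q]$ is red},\\
0&\text{otherwise}.
\end{cases}
\]

\begin{lemma}\label{lem:invariant}
Let $c$ be a sum of triangles whose side lengths $\lambda$ all satisfy $\|\lambda\|\le1$. Suppose that $t$ is admissible for these triangles, and that $\Lambda$ contains the vectors of all their white sides. Then $\partial_\Lambda c=0$.
\end{lemma}

\begin{proof}
A triangle with no red side contributes zero. If a triangle has a red side, then all of its sides are red or white by Lemma \ref{lem:redblue}. A white side $[p,q]$ has $\overline p+\overline q=0$. So the triangle contributes the sum of $\overline p+\overline q$ over all three sides, which is zero.
\end{proof}

The next lemma extends \cite[Theorem~1.2]{GP}, which is the case of a unit rhombus with a dome. We need it over an arbitrary field.

\begin{lemma}\label{lem:quad}
Let $Q=[p_1p_2p_3p_4]$ be a $K$-null quadrilateral whose side lengths are algebraic over $K$. Then its diagonals $a=|p_1p_3|$ and $b=|p_2p_4|$ are algebraically dependent over $K$.
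\end{lemma}

\begin{proof}
Suppose that they are independent. Give $K(a)(b)$ the absolute value $\|g\|=2^{\deg_b g}$, and extend it to $\C$. Then $\|b\|>1$, and every nonzero number that is algebraic over $K(a)$ has absolute value $1$. Write $Q$ as a sum of triangles with side lengths algebraic over $K$.

Choose coordinates in which $p_1$ is the origin and $p_3$ has $(e,f,h)=(0,0,a)$. For $j=2,4$, let $(e_j,f_j,h_j)$ be the coordinates of $p_j$. The numbers
\[
h_j=\frac{a^2+|p_1p_j|^2-|p_3p_j|^2}{2a},\qquad e_jf_j=|p_1p_j|^2-h_j^2
\]
are algebraic over $K(a)$, so their absolute values are at most $1$. Since
\[
b^2=(h_2-h_4)^2+e_2f_2+e_4f_4-e_2f_4-e_4f_2,
\]
one of $\|e_2f_4\|$ and $\|e_4f_2\|$ exceeds $1$. Exchanging the names of $p_2$ and $p_4$ if necessary, we may assume that $\|e_2f_4\|>1$. Then the values of $t$ with $\mu(p_2)>1$ and $\nu(p_4)>1$ form a nonempty open interval. Choose one that is admissible for our triangles. From $\|e_jf_j\|\le1$ we get $\nu(p_2)<1$ and $\mu(p_4)<1$. As $e$ and $f$ vanish at $p_1$ and $p_3$, the two sides of $Q$ at $p_2$ are red and the two sides at $p_4$ are blue.

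Now let
\[
\Lambda=\{w\in\E:\ \|h(w)-\lambda\|<1\text{ for some $\lambda$ algebraic over $K$}\}.
\]
This is a subgroup of $\E$. A white side $w$ of one of the triangles, of length $\lambda$, satisfies $\|(h-\lambda)(h+\lambda)\|=\|ef\|<1$, so it lies in $\Lambda$. Lemma \ref{lem:invariant} gives
\[
0=\partial_\Lambda Q=\overline{p_1}+\overline{p_3}.
\]
Hence $\|a-\lambda\|<1$ for some $\lambda$ algebraic over $K$. But $a-\lambda$ is nonzero and algebraic over $K(a)$, so $\|a-\lambda\|=1$. This is a contradiction.
\end{proof}

To handle several quadrilaterals we use Rado's theorem \cite{Rad}, applied to algebraic independence. It states that for finite sets $X_1,\dots,X_r\subset\R$ and a subfield $L\subset\R$, one can choose $x_j\in X_j$ with $x_1,\dots,x_r$ algebraically independent over $L$ if and only if $\trdeg_LL\bigl(\bigcup_{j\in J}X_j\bigr)\ge|J|$ for all $J\subset\{1,\dots,r\}$.

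\begin{lemma}\label{lem:many}
Let $Q_1,\dots,Q_N$ be quadrilaterals with side lengths algebraic over $K$, and let $a_j,b_j$ be the diagonals of $Q_j$. If $Q_1+\dots+Q_N$ is $K$-null, then
\[
\trdeg_KK(a_1,b_1,\dots,a_N,b_N)\le N.
\]
\end{lemma}

\begin{proof}
For $J\subset\{1,\dots,N\}$ put $r(J)=\trdeg_KK(a_j,b_j:j\in J)$. Let $A$ be maximal under inclusion among the sets with $r(A)\le|A|$; the empty set is one such set. Suppose that the complement $B$ of $A$ is nonempty. Put $L=K(a_j,b_j:j\in A)$. By maximality, every nonempty $J\subset B$ satisfies
\begin{equation}\label{eq:hall}
\trdeg_LL(a_j,b_j:j\in J)=r(A\cup J)-r(A)>|J|.
\end{equation}
By Rado's theorem we can choose diagonals $x_j\in\{a_j,b_j\}$, for $j\in B$, that are algebraically independent over $L$. By \eqref{eq:hall} with $J=B$, there is an $i\in B$ such that the other diagonal of $Q_i$ is transcendental over $L(x_j:j\in B)$. So $a_i$ and $b_i$ are algebraically independent over
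\[
K'=L(x_j:j\in B,\ j\ne i).
\]
On the other hand, each $Q_j$ with $j\ne i$ has a diagonal whose length lies in $K'$. Cutting along this diagonal shows that $Q_j$ is $K'$-null. Since $Q_1+\dots+Q_N$ is $K'$-null, so is $Q_i$. This contradicts Lemma \ref{lem:quad}. Hence $A=\{1,\dots,N\}$, as required.
\end{proof}

For closed polygons $P_1,\dots,P_m$, let $K(P_1,\dots,P_m)$ be the field generated over $K$ by the distances between vertices of the same polygon. It records the shapes of the polygons, but not their relative positions.

\begin{theorem}\label{thm:half}
Let $K\subset\R$ be a countable field. Let $P_1,\dots,P_m$ be closed polygons, where $P_i$ has $n_i\ge3$ sides, all of positive length algebraic over $K$. If $P_1+\dots+P_m$ is $K$-null, then
\[
\trdeg_KK(P_1,\dots,P_m)\le\sum_{i=1}^m(n_i-3).
\]
\end{theorem}

\begin{proof}
If a polygon lies on a line, then the distances between its vertices are signed sums of its side lengths. It is therefore $K$-null and adds nothing to the transcendence degree, so we may discard it. Thus we assume that each $P_i$ has three non-collinear vertices. We will use \textit{trilateration}: if $p,q,r$ are not collinear, then the coordinates of a point $x$ are algebraic over the field generated by the coordinates of $p,q,r$ and the distances $|xp|,|xq|,|xr|$.

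Let $K_1$ be generated over $K$ by the coordinates of all the vertices. Choose points $o_1,\dots,o_m$ whose $3m$ coordinates are algebraically independent over $K_1$.

Consider one polygon $P_i=[v_1\dots v_n]$, and write $o=o_i$. Each triangle $o\,v_jv_{j+1}$ is nondegenerate. Choose a point $z_j$ outside its plane, at one and the same integer distance from its three vertices. The quadrilaterals $Q_j=[o\,z_{j-1}\,v_j\,z_j]$ have integer side lengths, and modulo $2$ we have
\[
P_i+\sum_{j=1}^nQ_j=\sum_{j=1}^n[v_j\,v_{j+1}\,z_j].
\]
The right side is $K$-null. Doing this for every $i$ gives $\sum n_i$ quadrilaterals whose sum is $K$-null. Let $L$ be generated over $K$ by their diagonals, which are the numbers $|ov_j|$ and $|z_{j-1}z_j|$. By Lemma \ref{lem:many},
\begin{equation}\label{eq:L}
\trdeg_KL\le\sum n_i.
\end{equation}

We claim that, for each polygon, all distances among the points $o,v_1,\dots,v_n$ are algebraic over $L$. The triangle $o\,v_1z_1$ has side lengths in $L$. So there is a Cartesian coordinate system in which its vertices have coordinates algebraic over $L$. Now locate $v_{j+1}$ by trilateration from $o,v_j,z_j$, and then locate $z_{j+1}$ from $o,z_j,v_{j+1}$. These triples are not collinear, and all the distances used are algebraic over $L$. By induction, all the points have coordinates algebraic over $L$ in this system, which proves the claim.

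Finally, take the distances from each $o_i$ to three non-collinear vertices of $P_i$. By trilateration and the choice of the $o_i$, these $3m$ numbers are algebraically independent over $K_1$. Hence they are also independent over $K(P_1,\dots,P_m)$, whose elements are algebraic over $K_1$. The claim now gives
\[
\trdeg_KK(P_1,\dots,P_m)+3m\le\trdeg_KL,
\]
and the theorem follows from \eqref{eq:L}.
\end{proof}

The shapes of an $n$-gon with given side lengths depend on at most $2(n-3)$ parameters. So Theorem \ref{thm:half} removes the orientability hypothesis from the half-dimension bound that follows from \cite[Theorem~4.3]{AK} and \cite[Theorem~4.1]{Mir}.

\begin{corollary}\label{cor:half}
Let $\Sigma$ be a compact triangulated surface, orientable or not, with prescribed positive edge lengths and with boundary circles of $n_1,\dots,n_m$ edges. For each realization of $\Sigma$ in $\E$, list the distances between vertices on the same boundary circle. These lists form a semialgebraic set of dimension at most $\sum(n_i-3)$.
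\end{corollary}

\begin{proof}
Let $K$ be generated by the edge lengths. A semialgebraic set of dimension $d$ has a coordinate projection to $\R^d$ whose image has nonempty interior. It therefore contains a point with $d$ coordinates that are algebraically independent over $K$. Apply Theorem \ref{thm:half} to a realization that gives this point.
\end{proof}

\section{Almost Every Integral Curve Needs $n-3$ Unit Rhombi}

We first state a lower bound that applies to every union of integral curves.

\begin{theorem}\label{thm:union}
Let $\gamma_i\in\calM_{n_i}$ for $1\le i\le m$. If $\gamma_1\cup\dots\cup\gamma_m$ is cobordant to a union of $k$ unit rhombi, then
\[
k\ge\trdeg_\Q\Q(\gamma_1,\dots,\gamma_m)-\sum_{i=1}^m(n_i-3).
\]
\end{theorem}

\begin{proof}
Let the rhombi be $\rho_1,\dots,\rho_k$. The chain $\sum\gamma_i+\sum\rho_j$ is $\Q$-null, so Theorem \ref{thm:half} gives
\[
\trdeg_\Q\Q(\gamma_1,\dots,\gamma_m)\le\trdeg_\Q\Q(\gamma_1,\dots,\gamma_m,\rho_1,\dots,\rho_k)\le\sum(n_i-3)+k.\qedhere
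\]
\end{proof}

Recall the standard coordinates on $\calM_n$ modulo rigid motions \cite{KM}. For $3\le j\le n-1$, let $d_j=|v_1v_j|$, and let $\theta_j$ be the dihedral angle between the triangles $v_1v_{j-1}v_j$ and $v_1v_jv_{j+1}$. Outside the lower-dimensional set where one of these triangles degenerates, these $2(n-3)$ numbers determine the curve up to rigid motion. The angles are arbitrary, and $(d_3,\dots,d_{n-1})$ ranges over an open polytope containing $(1,\dots,1)$. The words ``almost every'' refer to Lebesgue measure in these coordinates.

\begin{restated}{\ref{thm:lower}}
For $n\ge4$, almost every $\gamma\in\calM_n$ is not cobordant to a union of fewer than $n-3$ unit rhombi.
\end{restated}

\begin{proof}
The numbers $d_j$ and $\cos\theta_j$ are algebraic over $\Q(\gamma)$. They are algebraically independent over $\Q$ outside a countable union of null sets. When they are independent, $\trdeg_\Q\Q(\gamma)\ge2(n-3)$, and Theorem \ref{thm:union} gives $k\ge n-3$.
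\end{proof}

The same argument shows that for almost every choice of shapes, a union of curves of lengths $n_1,\dots,n_m$ needs $\sum(n_i-3)$ rhombi, however the curves are placed. In particular, almost no pair of unit rhombi is cobordant to a single one. This disproves \cite[Conj.~5.16]{GP}, which was refuted for orientable domes in \cite{Mir}.

We turn to the rational examples. Identify the plane $h=0$ with $\C$ by the coordinate $e$, so that $f=\overline e$ on this plane. Let $\zeta$ be a non-real complex number with $\zeta\overline\zeta=1$. The lattice $\Z\zeta+\Z\overline\zeta$ is the vertex set of a tiling of the plane by unit rhombi. A \textit{corner} of a simple closed curve along the edges of this tiling is a vertex at which the curve changes direction.

\begin{lemma}\label{lem:corners}
Let $\|\cdot\|$ be a non-archimedean absolute value on $\C$ with $\|\zeta+\overline\zeta\|>1$. Let $\gamma$ be a simple closed curve along the edges of the tiling, with $c$ corners. Suppose that $\max(\|\alpha\|,\|\beta\|)=1$ whenever $\alpha,\beta\in\Z$ and $\alpha\zeta+\beta\overline\zeta$ is the difference of two distinct vertices of $\gamma$. If $\gamma$ is cobordant to $k\ge0$ unit rhombi, then $4k\ge c$.
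\end{lemma}

\begin{proof}
Exchanging the names of $\zeta$ and $\overline\zeta$ if necessary, we may assume that $\|\zeta\|>1>\|\overline\zeta\|$. Take a dome over $\gamma\cup\rho_1\cup\dots\cup\rho_k$, and choose $t$ admissible for its faces with $\|\zeta\|^{-1}<t<\|\zeta\|$. Then the vectors $\pm\zeta$ are red and the vectors $\pm\overline\zeta$ are blue. Let $\Lambda$ be the set of all white vectors, which is a subgroup of $\E$ by the ultrametric inequality.

Let $w=\alpha\zeta+\beta\overline\zeta$. If $\|\alpha\|=1$ then $\mu(w)=t\|\zeta\|>1$, and if $\|\beta\|=1$ then $\nu(w)=t^{-1}\|\zeta\|>1$. So the vertices of $\gamma$ are distinct modulo $\Lambda$. The corners are exactly the vertices that meet one red edge of $\gamma$, while the other vertices meet zero or two. Hence $\partial_\Lambda\gamma$ is a sum of $c$ distinct classes. By Lemma \ref{lem:invariant} it equals $\sum_j\partial_\Lambda\rho_j$, which involves at most $4k$ classes.
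\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
(a) Let $a$ be either diagonal of the rhombus. Up to congruence, the rhombus is a single tile of a tiling as above with $\zeta+\overline\zeta=a$. If $a$ is not an algebraic integer, then $\|a\|>1$ for some non-archimedean absolute value on $\C$. Indeed, we can extend the degree absolute value on $\Q(a)$ when $a$ is transcendental, and a suitable $p$-adic one when $a$ is algebraic. Lemma \ref{lem:corners} applies with $c=4$ and $\alpha,\beta\in\{0,\pm1\}$. It excludes $k=0$, so the rhombus has no dome.

(b) Take the zigzag strip of $(n-2)/2$ tiles in the lattice positions
\[
(0,0),\ (1,0),\ (1,1),\ (2,1),\ (2,2),\ \dots
\]
Its boundary $\gamma$ is a simple closed curve of length $n$. All of its vertices are corners except two, one near each end of the strip. Choose a prime $p\equiv1\pmod4$ that exceeds the width and the height of the strip in lattice coordinates. Write $p=r^2+s^2$ and put $\zeta=(r+si)^2/p$. The vertices of $\gamma$ are then rational. Extend the $p$-adic absolute value to $\C$. The number $\zeta+\overline\zeta=2(r^2-s^2)/p$ has absolute value greater than $1$, and the condition on $\alpha,\beta$ holds by the choice of $p$. Lemma \ref{lem:corners} gives $4k\ge n-2$. The octagon in the statement is the case $n=8$ and $\zeta=(3+4i)/5$, where $k\ge2$.
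\end{proof}

\section{Final remarks}

\subsection{}
The lower bounds use only an identity between chains modulo $2$. They therefore hold for disconnected or singular domes, including the degenerate complexes allowed in \cite{Mir}. Theorem \ref{thm:lower} even holds if the faces may be arbitrary triangles with algebraic side lengths.

\subsection{}
Curves with a dome are dense in $\calM_n$ by \cite[Theorem~1.3]{GP}, so the exceptional set in Theorem \ref{thm:lower} is dense. One can still name curves that need $n-3$ rhombi. By the Lindemann--Weierstrass theorem, it suffices to take the $d_j$ and $\cos\theta_j$ to be suitable nonzero rational multiples of the numbers $\exp(\sqrt p)$, for distinct primes $p$. For curves of even length $n\geq 6$ with algebraic vertices, Theorems \ref{thm:upper} and \ref{thm:rational} place the worst case between $(n-2)/4$ and $n-3$. We do not know its exact value.

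\subsection{}
Lemma \ref{lem:surface} makes free use of the convention that domes need not be immersed. For instance, it shows that any two unit triangles are cobordant. So \cite[Conj.~5.13]{GP}, which predicts two triangles that are not, can hold only for a more restricted class of surfaces. We do not know whether Theorem \ref{thm:upper} remains true for immersed domes.

\end{document}
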